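# Band Splitting and Mass Gap in the Two-Chain Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two spinless Luttinger chains coupled by a weak hopping $t_\perp$. When the Luttinger parameter $K$ of the relative mode is below $\sqrt2-1$, the splitting of the two Fermi momenta is shown to scale as $t_\perp^{(1+K)/2K}$. This law replaces the Luttinger-liquid one, and it also holds in the range usually regarded as confined. The amplitudes of the splitting and of the gap are found explicitly. We also derive the crossover at $K=\sqrt2-1$, the weak-coupling gap with its prefactor, and a parameter-free relation for the XXZ chain in a transverse field.

---

**1.** Whether a fermion can move coherently between two Luttinger liquids (LL) has been debated since Anderson proposed that interactions may confine it to one chain [1]. For two spinless chains the hopping $t_\perp$ has dimension $\Delta=(K+1/K)/2$ [2]. A duality maps $K$ to $1/K$, so we take $K<1$. The hopping is relevant for $K>2-\sqrt3$, and this point was identified with a confinement transition [3]. In second order the hopping also generates a pair process of dimension $2K$, which dominates when $K<K_c=\sqrt2-1$ [4].

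Nersesyan, Luther and Kusmartsev (NLK) analyzed the competition of the two processes [5]. They estimated the gap as $M\sim t_\perp e^{-\pi/2|g|}$ at weak interaction $g$, and as $M\propto t_\perp^{1/(1-K)}$ for $K<K_c$. They argued that in both regimes the band splitting follows the LL law

$$\omega_0\propto t_\perp^{1/(2-\Delta)},\tag{1}$$

so that it disappears at $K=2-\sqrt3$.

The weak-coupling flow has since been studied in detail [6–8], but the splitting at strong coupling has remained unsettled. A truncated functional renormalization group for a model without pair hopping gave a small nonzero splitting [9], whereas another renormalization scheme gave confinement [10]. For the related XXZ chain in a transverse field, the gap exponents are known and incommensurability has been noted [11,12]. To our knowledge its size has not been calculated in the pair-dominated regime.

We obtain three results, all in the limit $t_\perp\to0$.

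(i) For every $0<K<K_c$, Eq. (1) is replaced by

$$\omega_0=\frac{f(K)}{\pi}\,t_\perp\,(aM)^{\Delta-1}\ \propto\ t_\perp^{(1+K)/2K}.\tag{2}$$

The length $a$, the positive function $f$ and the gap $M$ are given by Eqs. (6), (10) and (19). There is thus no confinement transition at $K=2-\sqrt3$.

(ii) Near $K_c$ the ratio $\omega_0/M$ obeys the universal crossover formula (26), which joins (1) to (2).

(iii) At weak interaction,

$$M=2e^{1/4}\sqrt{|g|/\pi}\ \,\omega_0\,e^{-\pi/|g|}\,[1+O(g)].\tag{3}$$

The exponent is twice that of NLK and is the one implied by the one-loop two-band flow [6,7]. The prefactor appears to be new.

Several of our tools come from other problems. We use form-factor perturbation theory [13], and we fix a mass scale by matching at finite density [14]. It is known that a pre-existing gap stops the renormalization of interchain hopping [15], that a chiral field shifts the wave vector of a massive phase [16], and that a transverse field deforms the kink bands of the easy-axis XXZ chain [17]. In the present problem the gap is produced by the hopping itself.

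The derivations are controlled asymptotic calculations in field theory, and we do not claim mathematical rigor. The exact sine-Gordon results on which they rely are stated in Sec. 2.

**2.** The Hamiltonian is

$$
\begin{aligned}
H={}&-iv\sum_{j=1,2}\int dx\,(\psi^\dagger_{Rj}\partial_x\psi_{Rj}-\psi^\dagger_{Lj}\partial_x\psi_{Lj})
+\pi v\sum_{j,j'}\int dx\,dx'\,U_{jj'}(x-x')\rho_{Rj}(x)\rho_{Lj'}(x')\\
&-t_\perp\int dx\,(J_R^++J_R^-+J_L^++J_L^-),
\end{aligned}\tag{4}
$$

where $J_R^+=\psi^\dagger_{R1}\psi_{R2}$, $J_L^+=\psi^\dagger_{L1}\psi_{L2}$ and $J^-=(J^+)^\dagger$. The two chains are identical. This is the model of NLK, regularized by a finite range of the interaction [18].

The total density decouples and remains gapless. The relative mode depends only on the Fourier transform $g(p)$ of $U_{11}-U_{12}$. We take $g(p)$ to be even, smooth and rapidly decreasing, with $|g(p)|<2$. Then

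$$K(p)=\left(\frac{1-g(p)/2}{1+g(p)/2}\right)^{1/2},\qquad u(p)=v\left(1-\tfrac14g(p)^2\right)^{1/2}.$$

Symbols without an argument refer to $p=0$, and we set $u=1$.

Exchanging the chains for all fermions is a symmetry, which we call $X$. Exchanging them for the left movers alone sends $g\to-g$ and $K\to1/K$. This is the duality, and it carries our results over to $K>1$.

We define the splitting through the spectral functions of $\psi_{R\pm}=(\psi_{R1}\pm\psi_{R2})/\sqrt2$. Their lower edges reach the minimum value $M$ at momenta $k_\pm=k_F\pm\omega_0$. For free fermions these are the Fermi momenta, and $\omega_0=t_\perp$.

NLK also associate the splitting with the difference of the band populations. That difference is not conserved, and it does not obey (1). The spectral weight of the total hopping operator behaves as $\omega^{2\Delta-2}$ at low frequency. The susceptibility is therefore finite and positive, and the population difference is linear in $t_\perp$.

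After bosonization, $J_R^+\propto e^{i(\Phi+\Theta)/2}$ and $J_L^-\propto e^{i(\Phi-\Theta)/2}$. The fields are normalized so that $e^{i(n\Phi+m\Theta)/2}$ has dimension $(n^2K+m^2/K)/2$ and conformal spin $nm$. At $t_\perp=0$ the correlators we need are expressed through

$$L_w(\mathbf r)=\int_0^\infty\frac{dp}{p}\,w(p)\left[1-\cos(px)\,e^{-u(p)p|\tau|}\right],\qquad \mathbf r=(x,\tau).\tag{5}$$

In particular, $\langle J_R^+(x)J_R^-(0)\rangle=-(2\pi x)^{-2}\exp[-2L_{\Delta-1}(x,0)]$. Put $D(p)=1/K(p)-K(p)$, and define two lengths by the large-$r$ asymptotics

$$L_{\Delta-1}\to(\Delta-1)\ln(r/a),\qquad L_D\to D\ln(r/\ell).\tag{6}$$

At long distances $J^\pm_{R,L}=a^{\Delta-1}V^\pm_{R,L}/2\pi$, where the two-point functions of the $V$'s have modulus $r^{-2\Delta}$. The hopping term becomes

$$-\lambda\int dx\,(V_R^++V_R^-+V_L^++V_L^-),\qquad \lambda=\frac{t_\perp a^{\Delta-1}}{2\pi}.\tag{7}$$

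We shall use three published results on the sine-Gordon (SG) model

$$\mathcal A=\int d^2r\left[\frac{(\nabla\Phi)^2}{16\pi K}-2\mu\cos\Phi\right],\tag{8}$$

in which $\langle e^{i\Phi(\mathbf r)}e^{-i\Phi(0)}\rangle\to r^{-4K}$ at short distances.

*(a) The soliton mass* [19]. With $\xi=K/(1-K)$,

$$\mu=\kappa M^{2-2K},\qquad \kappa=\frac{\Gamma(K)\,b^{2-2K}}{\pi\,\Gamma(1-K)},\qquad b=\frac{\sqrt\pi\,\Gamma\!\left(\frac{1+\xi}2\right)}{2\,\Gamma\!\left(\frac\xi2\right)}.\tag{9}$$

*(b) The two-soliton form factor* [20]. Each $V$ has topological charge $\pm2$ and spin $\pm1$. These are the operators $\mathcal O^{\pm2}_{\pm\beta/2}$ of Lukyanov and Zamolodchikov, with $\beta^2=K$. Up to a constant phase, their form factor is

$$\sqrt{Z_2}\;e^{\pm(\theta_1+\theta_2)/2}\,G(\theta_1-\theta_2),$$

where $G(-i\pi)$ is finite and positive. By crossing, the soliton–antisoliton matrix element at equal rapidities $\theta$ has modulus $\sqrt{Z_2}\,G(-i\pi)\,e^{\pm\theta}\equiv fM^\Delta e^{\pm\theta}$. Rescaling the integration variable in Eq. (3.1) of [20] by $1-K$ gives

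$$
\begin{aligned}
f(K)&=\sqrt{8/\xi}\ \,b^\Delta e^{I},\\
I&=\int_0^\infty\frac{ds}{s}\left[\frac{\cosh(2Ks)\,e^{-2s}-1}{4\sinh (Ks)\,\sinh s\,\cosh((1-K)s)}+\frac1{2\sinh (Ks)}-\Delta\,e^{-2s}\right].
\end{aligned}\tag{10}
$$

The value of $Z_2$ was conjectured in [20] and tested there in several ways. We check it independently at $K=1$ and $K=1/2$ below. Our exponents require only $Z_2\ne0$. This holds because all form factors of $V$ are proportional to $\sqrt{Z_2}$.

*(c) The flow near the marginal point* [19,21]. The couplings can be defined so that

$$\frac{dy_\parallel}{dl}=\frac{y_\perp^2}{1+y_\parallel/2},\qquad \frac{dy_\perp}{dl}=\frac{y_\parallel y_\perp}{1+y_\parallel/2}.\tag{11}$$

Here $l$ is the logarithm of the length scale, and $1/K=1+y_\parallel/2$ when $y_\perp=0$.

**3.** We begin with weak interaction, $0<g\ll1$. In the band basis the interaction in the relative mode reads

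$$\frac{\pi g}{2}\,(B_R^++B_R^-)(B_L^++B_L^-),$$

where $B^+=\psi_+^\dagger\psi_-$ and $B^-=(B^+)^\dagger$. The terms $B_R^\pm B_L^\mp$ oscillate with wave number $4t_\perp$. Below that scale only $B_R^\pm B_L^\pm$ survive, and they give an SG model near its marginal point [5].

Let $q_R$ and $q_L$ be the differences between the magnitudes of the bonding and antibonding Fermi momenta, for right and left movers. The soliton density of the low-energy model is $Q/2\pi$, with $Q=q_R-q_L$. For $M\ll Q\ll t_\perp$ the system is a Luttinger liquid with a parameter $K_{\rm eff}(Q)$. We calculate this quantity in both descriptions and compare.

*Microscopic model.* As $t_\perp\to0$, the ratio $M/\omega_0$ depends only on $g$. We may therefore choose $at_\perp\ll g$ and $g\ln(1/at_\perp)\ll1$, so that $\omega_0=t_\perp[1+O(g)]$.

A right-moving interband pair of momentum $p$, created by $B_R^s$ with $s=\pm1$, has energy $p-2st_\perp$. There are $(p-sq_R)_+/2\pi$ such pairs per unit length, where $x_+=\max(x,0)$. The same holds for left-moving pairs of momentum $-p$. The second-order energy density is therefore

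$$e_2=-\frac1{64\pi}\sum_{s,s'=\pm1}\int dp\ g(p)^2\,\frac{(p-sq_R)_+\,(p-s'q_L)_+}{p-(s+s')t_\perp}.\tag{12}$$

The kinetic energy density is $(q_R^2+q_L^2)/8\pi$. The diagonal second derivatives of $e_2$ change only the velocities, while the mixed derivative gives $1/K_{\rm eff}=1-4\pi\,\partial^2e_2/\partial q_R\partial q_L$.

Set $q_{R,L}=2t_\perp\pm Q/2$. Each of the two terms with $s=s'$ contributes the integral $\ln(2P/Q)$, where $P$ is the momentum cutoff. Each of the other two contributes $-\ln(P/2t_\perp)$. The cutoff cancels, and

$$\frac1{K_{\rm eff}}=1+\frac{g^2}{8}\ln\frac{4\omega_0}{Q}.\tag{13}$$

*Sine-Gordon model.* Take the couplings in (11) at $l=-\ln Q+\text{const}$. To second order, $1/K_{\rm eff}=1+y_\parallel/2+c\,y_\perp^2$. There is no $y_\parallel^2$ term, by (c). Shifting the constant in $l$ changes $c$, and we choose it so that $c=0$.

Differentiation shows that (11) has the two invariants

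$$y^2=y_\perp^2-y_\parallel^2,\qquad \Lambda=Q\sqrt{y_\perp}\,\exp\left[-\frac1y\,\mathrm{arccot}\,\frac{y_\parallel}{y}\right].\tag{14}$$

By (13), $y_\parallel=(g^2/4)\ln(4\omega_0/Q)$, so $y^2=g^2/4$ to leading order. Duality makes $y^2$ an even function of $g$, and hence $y=g/2+O(g^3)$. This is why no further loop is needed for the prefactor. Substitution in (14) gives

$$\Lambda=4\omega_0\sqrt{g/2}\ e^{-\pi/g}\,[1+O(g)].\tag{15}$$

It remains to find $M/\Lambda$. This ratio depends only on $y^2$. It is smooth at $y^2=0$, because at the scale $M$ the anisotropy is a weak perturbation of the massive isotropic model. We can therefore evaluate it at $y^2=-4\eta^2$ and let $\eta\to0$.

Such a trajectory is the model (8) with parameter $K_0=1/(1+\eta)\equiv1-\delta$. At large $Q$ the quantity $z=(y_\parallel-2\eta)/(y_\parallel+2\eta)$ is small, and

$$\Lambda=2\sqrt\eta\ Q\,z^{1/4\delta},\qquad \frac1{K_{\rm eff}}-\frac1{K_0}=2\eta z\,[1+O(\eta^2)].\tag{16}$$

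The same quantity follows directly from (8). For a uniform gradient $\mathbf k=\nabla\Phi$, the Lagrangian to order $\mu^2$ is

$$\frac{k^2}{16\pi K_0}-\mu^2\int d^2r\,e^{i\mathbf k\cdot\mathbf r}\,r^{-4K_0}.$$

To this order, $1/K_{\rm eff}$ is $4\pi$ times its Laplacian in $\mathbf k$ at $k=Q$. Using (9), we find

$$\frac1{K_{\rm eff}}-\frac1{K_0}=4\pi^2\mu^2\frac{\Gamma(2\delta)}{\Gamma(1-2\delta)}\left(\frac2Q\right)^{4\delta}=2\delta\left(\frac{2bM}{Q}\right)^{4\delta}[1+O(\delta^2)].$$

Comparison with (16) gives $z=(1-\delta)(2bM/Q)^{4\delta}[1+O(\delta^2)]$. As $\eta\to0$, we have $(1-\delta)^{1/4\delta}\to e^{-1/4}$ and $b\sqrt\eta\to\sqrt{\pi/8}$. Hence

$$\Lambda=\sqrt{2\pi}\,e^{-1/4}M.\tag{17}$$

Equations (15) and (17) give (3). The different exponent in [5] comes from the two-cutoff prescription used there. It assigns the surviving cosine the amplitude $g$ at the crossover scale, whereas the calculation above gives $g/2$.

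**4.** We now turn to $K<K_c$. This condition is equivalent to

$$\epsilon\equiv \frac1K-K-2>0 .$$

In second order in $t_\perp$, the product $J_R^+(\mathbf r)J_L^-(0)$ generates $e^{i\Phi}$. The mixed $\Phi\Theta$ contractions in this product cancel. By Wick's theorem it equals a normal-ordered exponential times $e^{-L_D(\mathbf r)}$ and a constant.

The constant is fixed by the conformal limit $V_R^+(\mathbf r)V_L^-(0)\to r^{-D}e^{i\Phi}$, which also fixes the origin of $\Phi$. Integrating over the relative coordinate and adding the conjugate term gives the action (8), with

$$\mu=\lambda^2\ell^{-D}\int d^2r\;e^{-L_D(\mathbf r)}.\tag{18}$$

The integrand is positive and bounded, and it decays as $r^{-2-\epsilon}$. Thus $0<\mu<\infty$ for every admissible interaction. Equation (9) then gives the gap together with its amplitude:

$$M=\left[\frac{t_\perp^2\,a^{2\Delta-2}\,\ell^{-D}}{4\pi^2\kappa}\int d^2r\;e^{-L_D(\mathbf r)}\right]^{1/(2-2K)}.\tag{19}$$

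We must check that all other terms are small. A term generated in order $t_\perp^N$ contains $e^{i(n\Phi+m\Theta)/2}$ and $d$ derivatives, where $n$ and $m$ have the parity of $N$. Since $t_\perp\propto M^{1-K}$, its dimensionless strength at the scale $M$ is proportional to $M^x$, with

$$x=N(1-K)+\tfrac12\left(n^2K+m^2/K\right)+d-2.\tag{20}$$

Apart from a constant, the possibilities are as follows.

- The cosine (18) has $x=0$.
- The terms $\sin\Phi$, $\partial_x\Phi$ and $\partial_x\Theta$ are forbidden by $X$.
- Every other correction with even $N$ has $x>0$. This includes the $O(t_\perp^2)$ shifts of $K$ and $u$.
- The hopping (7) has $x=\epsilon/2>0$.
- Every other term with odd $N$ has $|n|,|m|\ge1$, and therefore $x>\epsilon/2$.

The system is thus an SG model with perturbations that vanish as powers of $t_\perp$. Extending the integral (18) beyond $r\sim1/M$ introduces a relative error of order $M^\epsilon$.

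The splitting is odd in $t_\perp$. By the last two items, its leading term is the first order of (7) in the massive theory. The argument does not depend on whether $\Delta$ is smaller or larger than 2.

**5.** Treat the chain index as a spin, with total spins $\mathbf S_R$ and $\mathbf S_L$ for the two chiralities. Adding a right mover to the ground state leads to the sector with half-integer $S_R$ and integer $S_L$. The lightest states of the relative mode in this sector are the soliton $|s,\theta\rangle$, with $S^z=1/2$, and the antisoliton $|\bar s,\theta\rangle=X|s,\theta\rangle$. The operators $\psi^\dagger_{R\pm}$ create the combinations $(|s\rangle\pm|\bar s\rangle)/\sqrt2$, which have $X=\pm1$.

The hopping changes $S^z$ by one. It has no vacuum expectation value in the SG model, but it connects the soliton to the antisoliton. Lorentz covariance gives

$$\langle\bar s,\theta|V_R^-(0)|s,\theta\rangle=F_Re^{\theta},\qquad \langle\bar s,\theta|V_L^-(0)|s,\theta\rangle=F_Le^{-\theta},$$

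where $\langle\theta|\theta'\rangle=2\pi\delta(\theta-\theta')$. Both constants are real, because $XV^-X=(V^-)^\dagger$. To first order the two branches have the energies

$$E_\pm=M\cosh\theta\mp\lambda\,\frac{F_Re^\theta+F_Le^{-\theta}}{M\cosh\theta}.\tag{21}$$

By (b), $|F_R|=|F_L|=fM^\Delta$. The relative sign decides whether the branches are displaced in momentum or in energy. For $\mu>0$, the constants $F_R$ and $F_L$ are continuous and nonzero throughout $0<K<1$. Their signs can therefore be read off in the limit $K\to1$ at fixed $M$.

In this limit the SG interaction is a positive multiple of $J_R^zJ_L^z-J_R^xJ_L^x-J_R^yJ_L^y$. The minus signs express the condition $\mu>0$. The model has an SU(2) symmetry whose $x$ generator is $S_R^x-S_L^x$, and the solitons form a doublet.

In our sector $X=\exp[i\pi(S_R^x+S_L^x-\frac12)]$ and $S_L^x$ is an integer. The states with $X=\pm1$ therefore have $S_R^x-S_L^x=\pm\frac12$. Since $J=V/2\pi$ at $K=1$, this means

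$$\frac{F_Re^\theta-F_Le^{-\theta}}{2\pi M\cosh\theta}=1,$$

so that $F_R=-F_L=\pi M$. This agrees with (10): at $K\to1$ one has $\sqrt{8/\xi}\,b\to\sqrt\pi$, and Malmsten's integral gives $e^I=\Gamma(1/2)$.

It follows that $F_R=-F_L=fM^\Delta$ for all $0<K<1$. In terms of the momentum $p=M\sinh\theta$, Eq. (21) becomes

$$E_\pm(p)=\sqrt{M^2+p^2}\mp\frac{\omega_0\,p}{\sqrt{M^2+p^2}},\qquad \omega_0=2\lambda fM^{\Delta-1}.\tag{22}$$

Because $\omega_0/M\propto M^{\epsilon/2}\to0$, the minima lie at $p=\pm\omega_0$.

The lower edge of the fermion spectral function is $\min_p[E_\pm(p)+u_\rho|k-k_F-p|]$, where $u_\rho$ is the velocity of the total density. It is lowest at $k=k_F\pm\omega_0$. So $\omega_0$ in (22) is the splitting defined in Sec. 2, and (7) gives the first form of (2). The exponent follows from (19) and the identity $\Delta-1=(1-K)^2/2K$:

$$1+\frac{\Delta-1}{1-K}=\frac{1+K}{2K}.\tag{23}$$

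The gap stops the LL suppression of the hopping at the scale $M$, which lies above the scale (1). The splitting is therefore larger than (1) predicts. At $K=1/3$ it is proportional to $t_\perp^2$ rather than $t_\perp^3$. At $K=1/4$, inside the supposedly confined range, it is proportional to $t_\perp^{5/2}$. The amplitude is analytic at $K=2-\sqrt3$.

The same calculation covers a weak interchain backscattering, which gives $\mu$ a term independent of $t_\perp$. For $\mu>0$, Eq. (22) then holds at every $0<K<1$ to first order in $t_\perp$. The case $\mu<0$ is obtained by $V_L\to-V_L$, and (21) gives

$$E_\pm(p)=\sqrt{M^2+p^2}\mp2\lambda fM^{\Delta-1}.\tag{24}$$

The two minima now stay at the same momentum. This is the situation in which NLK expect a threshold in $t_\perp$. The positivity of (18) excludes it for the model (4).

**6.** The expansion parameter of Sec. 5 is $\omega_0/M$. We now show that it remains small on both sides of $K_c$ when $|\epsilon|\ll1$.

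In this region the integral (18) is nearly logarithmic and must be cut off at $r\sim1/M$. This gives

$$\mu=2\pi\lambda^2M^\epsilon\,\mathcal L,\qquad \mathcal L=\frac{(\ell M)^{-\epsilon}-1}{\epsilon}.\tag{25}$$

For small $|\epsilon|$ and small $\ell M$ we have $\mathcal L\gg1$. The two ends of the integral give relative corrections of order $|\epsilon|+1/\mathcal L$.

Equate (25) to $\kappa M^{2-2K}$ and use $2\Delta-4=\epsilon+2K-2$. The result is

$$\lambda^2M^{2\Delta-4}=\frac{\kappa}{2\pi\mathcal L}.$$

The left side is the squared dimensionless hopping at the scale $M$. It is small, so (22) applies, and

$$\left(\frac{\omega_0}{M}\right)^2=C\,\frac{\epsilon}{(\ell M)^{-\epsilon}-1}\,\bigl[1+O(|\epsilon|+\mathcal L^{-1})\bigr],\qquad C=\frac2\pi\,\kappa(K_c)\,f(K_c)^2 .\tag{26}$$

The constant $C$ is universal. For $K<K_c$, Eq. (26) reproduces (2). At $K=K_c$ it gives

$$M\propto\left[t_\perp\sqrt{\ln(1/at_\perp)}\right]^{1+1/\sqrt2},\qquad \left(\frac{\omega_0}{M}\right)^2\simeq\frac{C}{\ln(1/\ell M)}.$$

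Just above $K_c$, both $\omega_0$ and $M$ follow the law (1). Their ratio tends to a universal limit as $t_\perp\to0$:

$$\left(\frac{\omega_0}{M}\right)^2=(4+2\sqrt2)\,C\,(K-K_c)\,[1+O(K-K_c)].\tag{27}$$

Equations (3) and (27) determine $\omega_0/M$ at the two ends of the interval $K_c<K<1$. In the middle of this interval there is no small parameter, and we have not calculated the ratio there.

**7.** Finally, consider the spin chain

$$H=J\sum_n\left(S^x_nS^x_{n+1}+S^y_nS^y_{n+1}-\cos(\pi K)\,S^z_nS^z_{n+1}\right)+h\sum_nS_n^x .\tag{28}$$

Its velocity is $u=J\sin(\pi K)/[2(1-K)]$ for unit lattice spacing. The field is a perturbation of the form (7) [5,11,12].

The generated cosine is now an anisotropy in the $xy$ plane. Its coefficient depends on the lattice, and we do not calculate it. We take its sign from the known Néel order along $y$ [11,12]. The check below confirms that this order corresponds to $\mu>0$.

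The non-oscillating part of $\langle S_n^xS_0^x\rangle$ at $h=0$ is $-A_1|n|^{-2\Delta}$. Lukyanov and Terras found the amplitude [22], and it has been compared with numerical data [23]. In our notation it is

$$A_1=\frac{(4b)^{-2\Delta}\,e^{-2I}}{2K(1-K)} .$$

The four operators in (7) contribute equally to this correlator, so $\lambda=h\sqrt{A_1}/2$. In (22) the integral $I$ and the Gamma functions then cancel. Restoring $u$, we find that the minima of the two kink branches are displaced by $\pm\delta k$, where

$$u\,\delta k=\frac{h}{2K}\left(\frac{M}{4u}\right)^{(1-K)^2/2K}.\tag{29}$$

For $K<K_c$ and $h\to0$, this relates the incommensurability, the kink gap and the field with no adjustable parameter. It implies $\delta k\propto h^{(1+K)/2K}$.

To first order in $h$, Eq. (29) should also hold at any $K$ when the gap comes from a small exchange anisotropy favoring $y$. At $K=1/2$ this can be tested without bosonization. Rotating every second spin about $z$ gives

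$$H=-\frac J4\sum_n\left(\sigma^y_n\sigma^y_{n+1}+\nu\,\sigma^x_n\sigma^x_{n+1}\right)+\frac h2\sum_n(-1)^n\sigma^x_n,\qquad 0<\nu<1 .$$

Put $\sigma^y_n\sigma^y_{n+1}=\tau^z_{n+1/2}$ and $\sigma^x_n=\tau^x_{n-1/2}\tau^x_{n+1/2}$. At $h=0$ the $\tau$ spins form two independent paramagnetic Ising chains on alternate bonds. A kink is a particle on either chain. Its energy is $E(k)=Jw/2$, with $w=(1+\nu^2-2\nu\cos2k)^{1/2}$. The one-particle spectral weight of $\tau^x$ is $(1-\nu^2)^{1/4}/w$ [24].

The field transfers the particle from one Ising chain to the other, with opposite signs for steps to the left and to the right. The first-order energy shifts are therefore

$$\pm\,h\,(1-\nu^2)^{1/4}\,\frac{\sin k}{w}.$$

As $\nu\to1$ we have $u=J$ and $1-\nu^2=4M/u$. For small $k$ the shifts become

$$\pm\,h\left(\frac M{4u}\right)^{1/4}\frac{uk}{E(k)} .$$

This reproduces the momentum dependence of (22), as well as the exponent and the coefficient of (29).
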